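# Large deviations for sums of heavy-tailed random vectors: few big jumps at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert, Prochno and Tuchel showed that a sum $S_N$ of i.i.d. stretched-exponential vectors in $\mathbb R^k$ exceeds a level $x_N\gg N^{1/(2-\alpha)}$ in all coordinates at the cost of at most $k$ big jumps. They assumed stretched-exponential left tails and left the transition scale open. We determine $\log\mathbb P(S_N\in U)$ to first order, uniformly in $N$ and over all increasing sets $U$. The rate is the infimal convolution of a collective cost and the cost of at most $k$ jumps. The left tails need only be integrable, and each coordinate may have its own right tail, strictly between polynomial and exponential decay. In particular, we solve the transition problem and find the exact range of scales in which the pure jump formula holds.

## 1 Introduction

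A sum of i.i.d. random variables can be large for two reasons. Either all summands lean slightly in one direction, as in Cramér's theory, or a few of them are exceptionally large. If $\log\mathbb P(X\ge x)\sim-cx^\alpha$ with $0<\alpha<1$, both mechanisms occur, and the scale $N^{1/(2-\alpha)}$ separates them. In dimension one this goes back to Nagaev [14]; see [3, 7] for exact asymptotics and [8] for the Gaussian range. Brosset, Klein, Lagnoux and Petit [4] showed, assuming a moment of order greater than two, that the rate at the transition is the infimal convolution of a quadratic function and $cx^\alpha$. Logarithmic results for more general tails in the one-jump range appear in [1, 13].

For vectors, Hägele and Lehtomaa [11] treat a heavy-tailed radius with an asymptotically independent direction. Independent Weibull coordinates are covered in [2], and regularly varying vectors in [5]. The closest work is that of Gantert, Prochno and Tuchel [10]. They consider centered vectors in $\mathbb R^k$ satisfying two conditions.

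**(SE)** There are $\alpha\in(0,1)$ and $J:\mathbb R_+^k\to[0,\infty)$, vanishing only at $0$, such that $x^{-\alpha}\log\mathbb P(X\ge xt)\to-J(t_+)$ as $x\to\infty$, for every $t\in\mathbb R^k$ with a positive coordinate.

**(LT)** For some $c>0$ and all large $x$, $\mathbb P(\|X_-\|\ge x)\le e^{-cx^\alpha}$.

Their main theorem states that if $x_N/N^{1/(2-\alpha)}\to\infty$, then
$$\lim_{N\to\infty}x_N^{-\alpha}\log\mathbb P(S_N\ge x_Nt)=-\mathcal I(t)\qquad\text{for all }t\in(0,\infty)^k,\tag{1.1}$$
where $\mathcal I(t)$ is the least total $J$-cost of $k$ vectors in $\mathbb R_+^k$ adding up to $t$. They also record the Gaussian range, and they pose the case $x_N\sim cN^{1/(2-\alpha)}$ as an open problem.

We prove one estimate that covers all scales. Theorem A holds uniformly over increasing sets, has no left-tail hypothesis beyond integrability, and allows, for example, Weibull and lognormal coordinates in the same vector. Theorem B returns to (SE), solves the transition problem (Table 1), and identifies the range of (1.1). Both rest on Theorem C, a necessary and sufficient condition for an estimate of this form. Our results have logarithmic accuracy. They do not cover non-monotone sets, whose probabilities are not determined by upper orthant tails.

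The reduction to $k$ jumps adapts the extreme point argument of [10]. As in [4], we truncate at the reciprocal of the exponential tilt. We then bound the tilted small summands and the costs of the large ones in a single exponential moment. For the lower bound, the inequalities of Feige and Harris replace the central limit theorem, which may fail here.

Section 2 states the results and Section 3 gives applications. Section 4 collects tools, and the proofs are in Section 5.

| Regime | Scale | Speed | Rate at $t$ |
|---|---|---|---|
| Moderate deviations | $\sqrt N\ll x_N\ll N^{1/(2-\alpha)}$ | $x_N^2/N$ | $Q(t)$ |
| Transition | $x_N\sim cN^{1/(2-\alpha)}$ | $x_N^\alpha$ | $\min_{v\ge0}\{c^{2-\alpha}Q(t-v)+\mathcal I(v)\}$ |
| Large deviations | $x_N\gg N^{1/(2-\alpha)}$ | $x_N^\alpha$ | $\mathcal I(t)$ |

*Table 1. Decay of $\mathbb P(S_N\ge x_Nt)$ under (SE) and finite variance. The Gaussian rate $Q$ is defined in Section 2.1.*

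## 2 Main results

Throughout, $X,X_1,X_2,\dots$ are i.i.d., integrable and centered in $\mathbb R^k$, and $S_N=X_1+\dots+X_N$. The coordinates of $X$ are $X^{(j)}$. Inequalities between vectors and the parts $v_\pm$ are understood coordinatewise. We write $\mathbf 1=(1,\dots,1)$, $\|v\|=\max_j|v_j|$ and $|\lambda|=\sum_j|\lambda_j|$.

A set $U$ is *increasing* if $z\in U$ and $z'\ge z$ imply $z'\in U$. Sets are always Borel and nonempty. For a function $F$ we put $F(U)=\inf_UF$.

### 2.1 Few big jumps at every scale

Let $h_1,\dots,h_k:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with
$$h_j(0)=0,\qquad h_j(x)/\log x\to\infty,\qquad h_j(x)/x\to0\quad(x\to\infty).$$
Let $g_j$ be the inverse of $h_j$, extended to an odd function on $[-\infty,\infty]$. The maps $h$ and $g$ act on vectors coordinatewise.

**Definition 2.1.** The vector $X$ has *concave tails* if, for some such $h$ and some $\kappa:\mathbb R_+^k\to[0,\infty)$ vanishing only at $0$,
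$$\lim_{s\to\infty}s^{-1}\log\mathbb P(X\ge g(st))=-\kappa(t_+)\tag{2.1}$$
for every $t\in[-\infty,\infty)^k$ with no zero coordinate and at least one positive coordinate.

Joint tail exponents of this kind are familiar in extreme value theory [15, 6].

**Remark 2.2.** Condition (SE) gives (2.1) for finite $t$, with $h_j(x)=x^\alpha$ and $\kappa=J\circ g$. Under (LT), replacing $-\infty$ by $-L$ changes the probability by at most $e^{-cLs}$. Thus (SE) and (LT) imply Definition 2.1. The definition does not limit the size of the left tails: it is preserved if one subtracts any independent, nonnegative, integrable vector and recenters.

For $v\ge0$, the costs of one jump and of $k$ jumps are
$$J(v)=\kappa(h(v)),\qquad \mathcal I(v)=\inf\Big\{\sum_{r=1}^kJ(v^r):\ v^r\ge0,\ \sum_{r=1}^kv^r=v\Big\}.\tag{2.2}$$
With $\psi(y)=e^{-|y|}-1+|y|$, the *collective cost* of $u\in\mathbb R^k$ is
$$\mathcal C_N(u)=\sup_{\lambda\ge0}\{\langle\lambda,u\rangle-N\Psi(\lambda)\},\qquad\Psi(\lambda)=\mathbb E\,\psi(\langle\lambda,X\rangle).\tag{2.3}$$
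The function $\Psi$ is finite for every integrable $X$. Put
$$\mathcal R_N(z)=\inf_{v\ge0}\{\mathcal C_N(z-v)+\mathcal I(v)\}.\tag{2.4}$$

If $X$ has a finite covariance matrix $\Sigma$, let
$$Q(u)=\sup_{\lambda\ge0}\{\langle\lambda,u\rangle-\tfrac12\lambda^\top\Sigma\lambda\}.$$
For invertible $\Sigma$ this is $\min_{w\ge u}\frac12w^\top\Sigma^{-1}w$. Define $\mathcal R_N^\Sigma$ as $\mathcal R_N$, with $Q/N$ in place of $\mathcal C_N$.

**Theorem A (Uniform large deviations).** *Let $X$ have concave tails. For every $\varepsilon\in(0,1)$ there is $C<\infty$ such that, for all $N\ge2k$ and all increasing sets $U$,*
$$C^{-1}e^{-(1+\varepsilon)\mathcal R_N(U)}\le\mathbb P(S_N\in U)\le Ce^{-(1-\varepsilon)\mathcal R_N(U)}.\tag{2.5}$$
*If $\mathbb E\|X\|^2<\infty$, the same holds with $\mathcal R_N^\Sigma$ in place of $\mathcal R_N$.*

Hence $\log\mathbb P(S_N\in U_N)\sim-\mathcal R_N(U_N)$ for every sequence of increasing sets whose probabilities tend to zero. No relation between $N$ and $U_N$ is needed.

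### 2.2 The transition and the exact range of the jump formula

**Theorem B (Stretched-exponential tails).** *Assume (SE), but not (LT).*

*(a) If $\mathbb E\|X\|^2<\infty$, then (2.5) holds with $\mathcal R_N^\Sigma$ for all $N\ge2k$ and all increasing $U\subseteq\mathbb R_+^k$. All rows of Table 1 hold for $t\in\mathbb R_+^k\setminus\{0\}$. In particular, if $x_N\sim cN^{1/(2-\alpha)}$ with $c>0$, then*
$$\lim_{N\to\infty}x_N^{-\alpha}\log\mathbb P(S_N\ge x_Nt)=-\min_{v\ge0}\{c^{2-\alpha}Q(t-v)+\mathcal I(v)\}.\tag{2.6}$$

*(b) Let $x_N\to\infty$. Without any variance assumption, (1.1) holds if*
$$\Delta_N:=N\,\mathbb E\min\{x_N^{\alpha-2}\|X\|^2,\ x_N^{-1}\|X\|\}\longrightarrow0.\tag{2.7}$$
*If $X$ also satisfies Definition 2.1 with $h_j(x)=x^\alpha$, then (2.7) is necessary for (1.1).*

By dominated convergence, (2.7) always holds when $x_N\ge cN$. At those scales (LT) can simply be deleted from the theorem of [10].

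### 2.3 A necessary and sufficient condition

A *jump cost* is an increasing, subadditive Borel function $G:\mathbb R^k\to[0,\infty)$ such that

- $G(0)=0$ and $G(x\mathbf 1)=o(x)$ as $x\to\infty$;
- $G(v)/\log\|v_+\|\to\infty$ as $\|v_+\|\to\infty$.

For a jump cost we put $\mathcal R_N(z)=\inf_{v\in\mathbb R^k}\{\mathcal C_N(z-v)+G(v)\}$. Since $\mathcal C_N$ is increasing, this agrees with (2.4) when $G(v)=\mathcal I(v_+)$.

**Theorem C (Criterion).** *Let $\mathbb P(X\ge\mathbf 1)>0$ and let $G$ be a jump cost. The following are equivalent.*

*(i) For every $\varepsilon\in(0,1)$ there are $m\in\mathbb N$ and $C<\infty$ such that*
$$\mathbb Ee^{(1-\varepsilon)G(X)}<\infty,\tag{C1}$$
$$\mathbb P(S_m\ge v)\ge C^{-1}e^{-(1+\varepsilon)G(v)}\quad\text{for all }v\in\mathbb R^k.\tag{C2}$$

*(ii) For every $\varepsilon\in(0,1)$ there are $m\in\mathbb N$ and $C<\infty$ such that (2.5) holds for all $N\ge m$ and all increasing $U$.*

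*In passing from (i) to (ii), one may keep the same $m$.*

## 3 Applications

### 3.1 Overshooting at the transition

In dimension one, the minimum in (2.6) can be restricted to $0\le v\le t$. This fails for vectors.

Take $k=2$, $c=1$, $t=(1,0)$, unit variances, correlation $-r\in(-1,0)$, and $J(v)=Av_1^\alpha+Bv_2^\alpha$. Such a law is obtained by mixing a suitable Gaussian law with a small multiple of a product of symmetric Weibull laws. Here $\mathcal I=J$, and
$$Q(y,0)=\frac{y_+^2}{2(1-r^2)},\qquad Q(1,-r)=\frac12.$$
If $A\ge1/(1-r^2)$, the best choice with $v_2=0$ is $v=0$, at cost $1/(2(1-r^2))$. The choice $v=(0,r)$ costs $\frac12+Br^\alpha$, which is less for small $B$.

Every minimizer then has $v_2>0$, although no deviation is required in the second coordinate. The jump offsets the downward drift caused by the Gaussian deviation of the first coordinate.

### 3.2 Powers and exponentials of Gaussian vectors

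Let $Y\sim\mathcal N(0,\Gamma)$ with $\Gamma$ positive definite. Let each $X^{(j)}$ be the centered version of either $|Y_j|^{q_j}$, with $q_j>2$, or $e^{Y_j}$. In the first case take $h_j(x)=x^{2/q_j}$. In the second take $h_j(x)=(\log x)^2$ for $x\ge e^2$, extended linearly on $[0,e^2]$.

As $X$ is bounded below, negative coordinates of $t$ impose no constraint in (2.1) for large $s$. The large deviation principle for $Y/\sqrt s$ therefore gives (2.1), with $\kappa(t)$ the minimum of $\frac12y^\top\Gamma^{-1}y$ under the following constraints for each $j$ with $t_j>0$:

- $|y_j|\ge\sqrt{t_j}$ for a power coordinate;
- $y_j\ge\sqrt{t_j}$ for an exponential coordinate.

Theorem A applies at all scales. The case of equal powers and $x_N=N$ is treated in [10].

### 3.3 Left tails with infinite variance

Let $X$ satisfy both hypotheses of Theorem B(b). If $\mathbb P(\|X_-\|>y)\asymp y^{-\beta}$ with $1<\beta<2$, then $\Delta_N\asymp Nx_N^{-\alpha-\beta(1-\alpha)}$. So (1.1) holds exactly when
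$$x_N\gg N^{1/(\alpha+\beta(1-\alpha))}.$$

More generally, suppose that $\mathbb E\|X\|^2=\infty$, and define $x_N$ by
$$x_N^{2-\alpha}/N=\mathbb E\min\{\|X\|^2,N^{(1-\alpha)/(2-\alpha)}\|X\|\}.$$
Then $x_N\gg N^{1/(2-\alpha)}$, but $\Delta_N\ge1$ for large $N$. Within this class, (1.1) therefore holds on the whole range of [10] if and only if the variance is finite.

### 3.4 Tails without regularity

Theorem C also applies when no limit such as (2.1) exists, and when a jump in one coordinate pulls another down. The number of jumps is then no longer restricted to $k$.

**Proposition 3.1.** *Suppose that, for some $\alpha\in(0,1)$, $c,c'>0$ and all large $x$,*
$$e^{-c'x^\alpha}\le\mathbb P(X\ge x\mathbf 1)\le\mathbb P(\|X\|\ge x)\le e^{-cx^\alpha}.$$
*Then statement (ii) of Theorem C holds with*
$$G(v)=\inf\Big\{-\sum_{r=1}^n\log\mathbb P(X\ge y^r):\ n\ge0,\ y^r\in\mathbb R^k,\ \sum_{r=1}^ny^r\ge v\Big\}.$$

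## 4 Preliminaries

We write $\xi=\|X_+\|$ and $p=\mathbb P(X\ge\mathbf 1)$, which is positive in all settings considered. Constants $C$ may change from line to line. They never depend on $N$ or on the level or set under consideration.

The function $\psi$ is even and convex, with $|\psi'|<1$ and $\psi''(y)=e^{-|y|}$. In particular, $\psi(y)/y^2$ decreases in $|y|$. Put
$$\phi(y)=y\psi'(y)-\psi(y)=\int_0^{|y|}we^{-w}\,dw,\qquad\chi(y)=(1+y)\log(1+y)-y.$$
Elementary calculus gives
$$\tfrac13\min\{y^2,|y|\}\le\psi(y)\le\min\{y^2/2,|y|\},\qquad\tfrac14\min\{y^2,1\}\le\phi(y)\le\min\{y^2,1\},\tag{4.1}$$
$$\psi'(y)^2\le2\phi(y),\qquad0\le\chi(\psi'(y))\le\phi(y),\tag{4.2}$$
$$1+y+\psi(y)>0,\qquad e^y\le1+y+\psi(y)+y_+^3\quad\text{if }y\le1.\tag{4.3}$$
The function $\Psi$ is convex and $C^1$ on $\mathbb R^k$, with $\nabla\Psi(0)=0$. We set
$$\Phi(\lambda)=\mathbb E\phi(\langle\lambda,X\rangle)=\langle\lambda,\nabla\Psi(\lambda)\rangle-\Psi(\lambda).$$
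Considering the two signs of $X^{(j)}$ separately shows that
$$\lambda_j|X^{(j)}|\le|\langle\lambda,X\rangle|+|\lambda|\xi\qquad(\lambda\ge0).\tag{4.4}$$

We use two published results.

**Proposition 4.1 (Feige [9, Theorem 1]).** *If $Z$ is a finite sum of independent nonnegative random variables, each with mean at most one, then $\mathbb P(Z<\mathbb EZ+1)\ge1/13$.*

**Proposition 4.2 (Harris inequality [12, Theorem 20.4]).** *If $A_1,\dots,A_k$ are decreasing events of a Poisson process, then $\mathbb P(\bigcap_jA_j)\ge\prod_j\mathbb P(A_j)$.*

## 5 Proofs

### 5.1 Preliminary lemmas

In the first two lemmas, $X$ has concave tails or satisfies (SE). In both cases $\kappa$ is increasing and homogeneous of degree one, as one sees from (2.1) after replacing zero coordinates by $-1$. Put
$$c_0=\min_j\kappa(e_j)>0,\qquad C_0=\kappa(\mathbf 1),\qquad\rho(v)=\max_jh_j(v_j).$$

**Lemma 5.1.** *If $v^r\ge0$ and $0\le v\le v^1+\dots+v^m$, then $\mathcal I(v)\le\sum_rJ(v^r)$. Moreover,*
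$$c_0\rho\le\mathcal I\le J\le C_0\rho,\tag{5.1}$$
*the function $\mathcal I$ is continuous, and $G(v)=\mathcal I(v_+)$ is a jump cost.*

*Proof.* Suppose that $m>k$ and all $v^r\ne0$. For $a\ge0$ put $v^r(a)=g(a\,h(v^r))$, so that $J(v^r(a))=aJ(v^r)$. Each coordinate is convex in $a$. Hence there is $w^r\in\mathbb R^k$ with
$$v^r(a)\ge v^r+(a-1)w^r\qquad(a\ge0).$$
Choose $d\in\mathbb R^m\setminus\{0\}$ with $\sum_rd_rw^r=0$, and choose its sign so that $\sum_rd_rJ(v^r)\le0$. Then some $d_r$ is negative. Let $\tau$ be maximal with all $1+\tau d_r\ge0$, and replace $v^r$ by $v^r(1+\tau d_r)$. The sum does not decrease, the cost does not increase, and one vector vanishes. Repeat until at most $k$ vectors remain, and then decrease them until their sum equals $v$.

This proves the first claim, so $\mathcal I$ is increasing and subadditive. The bounds $c_0\rho\le J\le C_0\rho$ follow from monotonicity and homogeneity of $\kappa$. Since $\rho$ is subadditive, (5.1) follows. Finally, $|\mathcal I(v)-\mathcal I(w)|\le C_0\max_jh_j(|v_j-w_j|)$, and the growth conditions on $h$ give the last claim. ∎

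**Lemma 5.2.** *Let $G(v)=\mathcal I(v_+)$ and $\varepsilon\in(0,1)$. Then (C2) holds with $m=2k$. For concave tails, (C1) holds. Under (SE), (C1) holds with the expectation restricted to $\{\|X_-\|\le L\xi\}$, for any $L>0$.*

*Proof.* Let $\delta\le1/2$ be the reciprocal of an integer. For $v\ge0$ with $n=\lceil\rho(v)\rceil\ge2$, define $f=f(v)$ by
$$f_j=\delta^2\lfloor h_j(v_j)/(n\delta^2)\rfloor\ \text{ if }h_j(v_j)\ge\delta n,\qquad f_j=0\ \text{ otherwise}.$$
The vector $f$ takes finitely many values, and $\frac14\le\|f\|\le1$. Also $v\ge g(nf)$, while
$$v_j\le g_j((1+\delta)nf_j)\ \text{ if }f_j>0,\qquad v_j\le g_j(\delta n)\ \text{ if }f_j=0.\tag{5.2}$$
All terms $o(n)$ below are uniform in $f$.

For (C1), (5.2) and Lemma 5.1 give $\mathcal I(v)\le n\kappa(f)+2C_0\delta n$. The probability that $X_+$ has given parameters $(n,f)$ is at most $e^{-n\kappa(f)+o(n)}$. To see this, use (2.1) with the zero coordinates of $f$ replaced by $-\infty$, or by $-L^\alpha$ in the restricted case. Since $\kappa(f)\ge c_0/4$, the resulting series over $(n,f)$ converges if $2C_0\delta<\varepsilon c_0/4$.

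For (C2), put $t_j=(1+\delta)f_j$ if $f_j>0$, and $t_j=-\delta$ otherwise. Convexity gives $g_j(2\delta n)\ge2g_j(\delta n)$. By (5.2), the events $X_1\ge g(nt)$ and $X_2\ge g(2\delta n\mathbf 1)$ together imply $S_2\ge v$. Thus
$$\log\mathbb P(S_2\ge v)\ge-J(v)-3C_0\delta n-o(n).$$
We have $n\le2J(v)/c_0$, and the probability is bounded below for bounded $v$. For small $\delta$, it follows that $\mathbb P(S_2\ge v)\ge C^{-1}e^{-(1+\varepsilon)J(v)}$ for all $v\ge0$. Apply this to $k$ independent pairs and optimize in (2.2). ∎

We turn to the collective cost. Given $s>0$, put
$$K=3/\sqrt p,\qquad\ell=K\sqrt{s/N},\qquad F_u(\lambda)=\langle\lambda,u\rangle-N\Psi(\lambda),$$
$$M(u)=\max\{F_u(\lambda):\lambda\ge0,\ |\lambda|\le\ell\}.$$
Whenever this notation is used, we have $s\le\theta N$ with $\theta$ so small that $\ell\le1$.

**Lemma 5.3.** *If $M(u)\le2s$ and $\lambda$ attains $M(u)$, then $\mathcal C_N(u)=M(u)=N\Phi(\lambda)$. Moreover, $N\nabla\Psi(\lambda)\ge u$, with equality in each coordinate where $\lambda_j>0$.*

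*Proof.* The derivative of $r\mapsto F_u(r\lambda)$ at $r=1$ is nonnegative. Hence, by (4.1),
$$F_u(\lambda)\ge N\Phi(\lambda)\ge Np|\lambda|^2/4.$$
The right side equals $9s/4$ if $|\lambda|=\ell$, so $|\lambda|<\ell$. By concavity, $\lambda$ maximizes $F_u$ on all of $\mathbb R_+^k$. The remaining claims follow from the first-order conditions. ∎

The next lemma needs no second moment of the negative parts.

**Lemma 5.4.** *There are $c_k,L_k>0$, depending only on $k$, with the following property. Let $Y,Y_1,\dots,Y_n$ be i.i.d. integrable vectors in $\mathbb R^k$, and suppose that $\sigma=(\mathbb E\|Y_+\|^2)^{1/2}+\|\mathbb EY_-\|$ is finite. Then*
$$\mathbb P\Big(\sum_{i\le n}Y_i\ge n\mathbb EY-L_k\sigma\sqrt n\,\mathbf 1\Big)\ge c_k.$$

*Proof.* Extend the sequence, let $\nu$ be an independent Poisson variable with mean $n+L\sqrt n$, and put $Z=\sum_{i\le\nu}(Y_i)_-$. For each $r$, the coordinate $Z_j$ is a sum of $r$ i.i.d. nonnegative variables. Rescaling, applying Proposition 4.1 and letting $r\to\infty$ gives $\mathbb P(Z_j\le\mathbb EZ_j)\ge1/13$.

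These events are decreasing in the Poisson process $\sum_{i\le\nu}\delta_{Y_i}$. Therefore $\mathbb P(Z\le\mathbb EZ)\ge13^{-k}$. By Chebyshev's inequality, outside an event of probability $(1+L+k)/L^2$ we have
$$\nu\ge n\qquad\text{and}\qquad\sum_{i\le n}(Y_i)_+\ge n\mathbb EY_+-L\sqrt{n\mathbb E\|Y_+\|^2}\,\mathbf 1.$$
On $\{\nu\ge n,\ Z\le\mathbb EZ\}$ we also have $\sum_{i\le n}(Y_i)_-\le(n+L\sqrt n)\mathbb EY_-$. Take $L$ large. ∎

**Lemma 5.5.** *Let $G$ be a jump cost and $\mathbb E\|X\|^2<\infty$. For every $\varepsilon\in(0,1)$,*
$$\mathcal R_N^\Sigma\le\mathcal R_N\le(1+\varepsilon)\mathcal R_N^\Sigma+C.$$

*Proof.* The first inequality follows from $\psi(y)\le y^2/2$. For $\lambda\ge0$ we have $\lambda^\top\Sigma\lambda\ge p|\lambda|^2$, so $Q$ is finite. Testing with multiples of $e_j$ gives $Q(u)\ge c^2\|u_+\|^2$ for some $c>0$. By dominated convergence,
$$(1+\varepsilon)\Psi(\lambda)\ge\tfrac12\lambda^\top\Sigma\lambda\qquad\text{for small }\lambda\ge0.$$

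Fix $z,v$ and put $u=z-v$, $s=Q(u)/N$. If $s=0$, then $u\le0$ and $\mathcal C_N(u)=0$. If $0<s\le\theta N$ with $\theta$ small, then $M(u)\le(1+\varepsilon)s$, and Lemma 5.3 gives $\mathcal C_N(u)\le(1+\varepsilon)s$. If $s>\theta N$, then $s\ge c\sqrt\theta\|u_+\|\ge G(u)-C$, so
$$\mathcal R_N(z)\le G(z)\le G(v)+s+C.$$
Take the infimum over $v$. ∎

### 5.2 Proofs of Theorems A and C

In this section $G$ is a jump cost. If $\mathcal C_N(u)<\infty$, then $u\le N\mathbb E\|X\|\mathbf 1$, by (4.1). Put $\omega_N=G(N\mathbb E\|X\|\mathbf 1)=o(N)$. Subadditivity gives
$$G(z)\le G(v)+\omega_N\quad\text{if }\mathcal C_N(z-v)<\infty,\qquad\text{and hence}\qquad G-\omega_N\le\mathcal R_N\le G.\tag{5.3}$$
We begin with the lower bound.

**Lemma 5.6.** *Suppose that $\mathbb E\xi^2<\infty$, and fix $m\in\mathbb N$ and $\varepsilon\in(0,1)$. There are $\theta,s_0>0$ such that, if $s_0\le s\le\theta N$ and $\mathcal C_N(u)\le s$, then*
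$$\mathbb P(S_{N-m}\ge u)\ge e^{-(1+\varepsilon)s}.$$

*Proof.* Put $n=N-m$, $\delta=\varepsilon/(2K)$ and $u'=u+\delta\sqrt{Ns}\,\mathbf 1$. Then
$$M(u')\le s+\ell\delta\sqrt{Ns}=(1+\varepsilon/2)s.$$
Let $\lambda$ attain $M(u')$. Lemma 5.3 gives $N\nabla\Psi(\lambda)\ge u'$ and $N\Phi(\lambda)\le(1+\varepsilon/2)s$.

Set $\eta=\psi'(\langle\lambda,X\rangle)$ and $\mu=\mathbb E\eta$. By (4.2), $\mathbb E\eta^2\le4s/N$. Thus $|\mu|\le2\sqrt{s/N}\le\frac12$ for small $\theta$. Let $\hat{\mathbb P}$ make the summands i.i.d. with density
$$D(X)=\frac{1+\eta}{1+\mu}\in(0,4]$$
relative to their original law.

Since $X$ is centered, $\hat{\mathbb E}X=\nabla\Psi(\lambda)/(1+\mu)$. Therefore
$$\|n\hat{\mathbb E}X-N\nabla\Psi(\lambda)\|\le(2m+4\sqrt{Ns})\|\nabla\Psi(\lambda)\|\le\tfrac\delta2\sqrt{Ns}$$
for small $\theta$, because $|\lambda|\le K\sqrt\theta$ and $\nabla\Psi$ is continuous with $\nabla\Psi(0)=0$. It follows that $n\hat{\mathbb E}X\ge u+\frac\delta2\sqrt{Ns}\,\mathbf 1$. As $D\le4$, the quantity $\sigma$ of Lemma 5.4 under $\hat{\mathbb P}$ is bounded by a constant. For large $s_0$ we obtain
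$$\hat{\mathbb P}(S_n\ge u)\ge c_k.$$

By (4.2) and the inequality $(1+y)\log^2(1+y)\le y^2$,
$$\hat{\mathbb E}\log D=\frac{\mathbb E\chi(\eta)-\chi(\mu)}{1+\mu}\le\frac{\Phi(\lambda)}{1-2\sqrt\theta},\qquad\widehat{\operatorname{Var}}(\log D)\le2\mathbb E\eta^2\le\frac{8s}N.$$
By Chebyshev's inequality, with $\hat{\mathbb P}$-probability at least $c_k/2$ we have both $S_n\ge u$ and
$$\sum_{i\le n}\log D(X_i)\le T:=\frac{(1+\varepsilon/2)s}{1-2\sqrt\theta}+4\sqrt{s/c_k}.$$
Hence $\mathbb P(S_n\ge u)\ge\frac{c_k}2e^{-T}$. This proves the claim for small $\theta$ and large $s_0$. ∎

**Lemma 5.7 (Lower bound).** *Suppose that $\mathbb E\xi^2<\infty$ and that (C2) holds for given $\varepsilon$ and $m$. Then*
$$\mathbb P(S_N\ge z)\ge C^{-1}e^{-(1+\varepsilon)\mathcal R_N(z)}\qquad\text{for all }N\ge m,\ z\in\mathbb R^k.$$

*Proof.* By (5.3), a vector $v$ with $\mathcal C_N(z-v)>\omega_N$ does worse than $v=z$ in the definition of $\mathcal R_N(z)$. So we can choose $v$ with
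$$\mathcal C_N(z-v)\le\omega_N,\qquad\mathcal C_N(z-v)+G(v)\le\mathcal R_N(z)+1.$$
For $N\ge N_0$, with $N_0$ independent of $z$, Lemma 5.6 applies to $u=z-v$ and $s=\mathcal C_N(u)+s_0$. The claim follows from
$$\mathbb P(S_N\ge z)\ge\mathbb P(S_m\ge v)\,\mathbb P(S_{N-m}\ge z-v).$$
For $m\le N<N_0$, use $\mathbb P(S_N\ge z)\ge p^{N-m}\mathbb P(S_m\ge z)$ and (5.3). ∎

For the upper bound we show that boundedly many tilts suffice, whatever the left tails are.

**Lemma 5.8.** *Suppose that $\mathbb E\xi^3<\infty$ and let $\varepsilon>0$. There are $\theta,C>0$ such that, for $0<s\le\theta N$, some set $\Lambda\subseteq\{\lambda\ge0:|\lambda|\le\ell\}$ with at most $C$ elements satisfies*
$$\max_{\lambda\in\Lambda}F_u(\lambda)\ge\min\{\mathcal C_N(u),s\}-\varepsilon s\qquad\text{for all }u\in\mathbb R^k.$$

*Proof.* The function $M$ is continuous and vanishes for $u\le0$. If $M(u)>s$, we may lower $u$ along $-\mathbf 1$ until $M(u)=s$, since this only decreases each $F_u(\lambda)$ with $\lambda\ge0$. By Lemma 5.3, it therefore suffices to treat $M(u)=\mathcal C_N(u)\le s$. Let $\lambda$ be a maximizer and let $0\le\lambda'\le\lambda$.

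Write $a=\langle\lambda,X\rangle$ and $a'=\langle\lambda',X\rangle$. The first-order conditions give $F_u(\lambda)-F_u(\lambda')=N\mathbb E\beta$, where
$$\beta=\psi(a')-\psi(a)-(a'-a)\psi'(a)=\int_{a'}^a(w-a')e^{-|w|}\,dw.$$

On $\{\ell\xi\le1\}$, put $\lambda(\tau)=\lambda'+\tau(\lambda-\lambda')$. Cauchy–Schwarz and (4.4) yield
$$\begin{aligned}\beta&=\int_0^1\tau\langle\lambda-\lambda',X\rangle^2e^{-|\langle\lambda(\tau),X\rangle|}\,d\tau\\&\le ek\sum_j\int_{\lambda'_j}^{\lambda_j}r\,|X^{(j)}|^2e^{-r|X^{(j)}|}\,dr=ek\sum_j\big(\phi(\lambda_jX^{(j)})-\phi(\lambda_j'X^{(j)})\big).\end{aligned}$$

On $\{\ell\xi>1\}$, note that $a-a'\le\ell\xi$ and $a'\le\ell\xi$. If $a\ge a'$, then $\beta\le2(a-a')$. Otherwise $\beta\le2a'_++2$. In both cases $\beta\le4(\ell\xi)^3$.

With $\Phi_j(r)=\mathbb E\phi(rX^{(j)})$, we conclude that
$$F_u(\lambda)-F_u(\lambda')\le ekN\sum_j\big(\Phi_j(\lambda_j)-\Phi_j(\lambda_j')\big)+4K^2\ell s\,\mathbb E\xi^3.\tag{5.4}$$
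Each $\Phi_j$ is continuous and strictly increasing on $[0,\infty)$, with $\Phi_j(0)=0$. By (4.1) and (4.4),
$$N\Phi_j(\lambda_j)\le8N\Phi(\lambda)+2N\ell^2\mathbb E\xi^2\le C_1s,\qquad C_1=8+2K^2\mathbb E\xi^2.$$

Let $\Lambda$ consist of all $\lambda'\ge0$ with $|\lambda'|\le\ell$ for which each $N\Phi_j(\lambda_j')$ is a multiple of $\delta s$ in $[0,C_1s]$. It has at most $(1+C_1/\delta)^k$ elements. Rounding $\lambda$ down to a point of $\Lambda$ makes the first term in (5.4) at most $ek^2\delta s$. Choose $\delta$ and $\theta$ small. ∎

**Lemma 5.9 (Upper bound).** *Suppose that (C1) holds for a given $\varepsilon\in(0,1/4)$. Then*
$$\mathbb P(S_N\in U)\le Ce^{-(1-4\varepsilon)\mathcal R_N(U)}\qquad\text{for all }N\ge1\text{ and all Borel sets }U.$$

*Proof.* Put $\gamma=1-2\varepsilon$ and $s=\mathcal R_N(U)$; we may assume $s>0$. The growth of $G$ and (C1) imply
$$B:=\mathbb E\big[(1+\xi^3)e^{\gamma G(X)}\big]<\infty.$$
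Choose $\theta$ as in Lemma 5.8 and so small that $BK^3\sqrt\theta\le\varepsilon$.

*Case $s\le\theta N$.* Call $X_i$ small if $\ell\|(X_i)_+\|\le1$, and large otherwise. Let $S'$ be the sum of the small summands. On $\{S_N\in U\}$, subadditivity gives
$$s\le\mathcal C_N(S')+\sum_{\text{large}}G(X_i),\qquad\text{so}\qquad\gamma s\le\min\{\mathcal C_N(S'),s\}+\gamma\sum_{\text{large}}G(X_i).$$
For $\lambda\in\Lambda$, put $Z_\lambda(X)=\langle\lambda,X\rangle$ if $X$ is small, and $Z_\lambda(X)=\gamma G(X)$ otherwise. By Lemma 5.8, on $\{S_N\in U\}$ some $\lambda\in\Lambda$ satisfies
$$\sum_{i\le N}Z_\lambda(X_i)\ge N\Psi(\lambda)+(\gamma-\varepsilon)s.$$
With $a=\langle\lambda,X\rangle$, (4.3) shows that, whether $X$ is small or large,
$$e^{Z_\lambda(X)}\le1+a+\psi(a)+\ell^3\xi^3e^{\gamma G(X)}.$$
Thus $\mathbb Ee^{Z_\lambda(X)}\le\exp(\Psi(\lambda)+B\ell^3)$. Since $NB\ell^3\le\varepsilon s$, Markov's inequality and a union bound give
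$$\mathbb P(S_N\in U)\le|\Lambda|\,e^{-(\gamma-2\varepsilon)s}.$$

*Case $s>\theta N$.* Choose $b$ with $\mathbb E[e^{\gamma G(X)};\xi>b]\le\varepsilon\theta$. On $\{S_N\in U\}$,
$$s\le G(S_N)\le G(bN\mathbf 1)+\sum_{i:\,\|(X_i)_+\|>b}G(X_i).$$
We have $G(bN\mathbf 1)\le\varepsilon\theta N+C$. Markov's inequality yields
$$\mathbb P(S_N\in U)\le Ce^{-\gamma s+2\varepsilon\theta N}\le Ce^{-(1-4\varepsilon)s}.\qquad∎$$

*Proof of Theorem C.* Assume (i). Then $\xi$ has all moments. The upper bound is Lemma 5.9, applied with $\varepsilon/4$. The lower bound follows from Lemma 5.7, because $\mathbb P(S_N\in U)\ge\mathbb P(S_N\ge z)$ for every $z\in U$.

Assume (ii) and take $N=m$. The lower bound for orthants, together with $\mathcal R_m\le G$, gives (C2). The upper bound for the increasing set $\{G\ge r\}$ and (5.3) give
$$p^{m-1}\mathbb P(G(X)\ge r)\le\mathbb P(G(S_m)\ge r)\le Ce^{-(1-\varepsilon)r}.$$
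As $\varepsilon$ is arbitrary, (C1) follows. ∎

*Proof of Theorem A.* By Lemmas 5.1 and 5.2, Theorem C applies to $G(v)=\mathcal I(v_+)$ with $m=2k$. The statement for finite variance follows from Lemma 5.5. ∎

### 5.3 Proof of Theorem B

Let $G(v)=\mathcal I(v_+)$. Here $\mathcal I$ is $\alpha$-homogeneous. Condition (SE) alone does not control the marginal right tails, so we first change coordinates. For $\delta>0$ put
$$\tilde X=X+\delta\langle\mathbf 1,X\rangle\mathbf 1,\qquad L=k+1/\delta,$$
and mark the objects built from $\tilde X$ and $G$ with a tilde.

If $\|X_-\|>L\xi$, then $\delta\langle\mathbf 1,X\rangle\le-\xi$, so $\tilde X\le0$ and $G(\tilde X)=0$. In every case, (5.1) gives
$$G(\tilde X)\le G(X)+C_0(k\delta\xi)^\alpha\le\big(1+C_0(k\delta)^\alpha/c_0\big)G(X).$$
Fix $\varepsilon\in(0,1/4)$. By the restricted statement in Lemma 5.2, $\tilde X$ satisfies (C1) for all sufficiently small $\delta$. Also $\mathbb P(\tilde X\ge\mathbf 1)>0$, and $S_N\ge0$ implies $\tilde S_N\ge S_N$. For increasing $U\subseteq\mathbb R_+^k$, Lemma 5.9 therefore gives
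$$\mathbb P(S_N\in U)\le\mathbb P(\tilde S_N\in U)\le Ce^{-(1-4\varepsilon)\tilde{\mathcal R}_N(U)}.\tag{5.5}$$

*Part (a).* Recall that $\lambda^\top\Sigma\lambda\ge p|\lambda|^2$ for $\lambda\ge0$. For small $\delta$, it follows that
$$\tilde\Psi(\lambda)\le\tfrac12\lambda^\top\tilde\Sigma\lambda\le\tfrac{1+\varepsilon}2\lambda^\top\Sigma\lambda\qquad(\lambda\ge0).$$
Hence $\tilde{\mathcal R}_N\ge\mathcal R_N^\Sigma/(1+\varepsilon)$, and (5.5) gives the upper bound. The lower bound follows from Lemmas 5.2, 5.5 and 5.7.

With $\tau_N=x_N^{2-\alpha}/N$, homogeneity gives
$$\mathcal R_N^\Sigma(x_Nt)=x_N^\alpha\min_{v\ge0}\{\tau_NQ(t-v)+\mathcal I(v)\}.$$
This proves (2.6). The functions $Q$ and $\mathcal I$ are continuous, with $Q(u)\ge c^2\|u_+\|^2$ and $\mathcal I(v)\ge c_0\|v\|^\alpha$. So the minimum tends to $\mathcal I(t)$ if $\tau_N\to\infty$, and is asymptotic to $\tau_NQ(t)$ if $\tau_N\to0$. This gives the other rows of Table 1.

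*Part (b), sufficiency.* Write $x=x_N$ and assume (2.7). By (4.1), for each fixed $A>0$ and each $j$,
$$N\tilde\Psi(Ax^{\alpha-1}e_j)\le C_A\Delta_Nx^\alpha=o(x^\alpha).$$
Thus $x^{-\alpha}\tilde{\mathcal C}_N(xu)\ge A\|u_+\|-o(1)$ uniformly in $u$, and
$$\liminf_Nx^{-\alpha}\tilde{\mathcal R}_N(xt)\ge\inf_{v\ge0}\{A\|(t-v)_+\|+\mathcal I(v)\}.$$
The right side tends to $\mathcal I(t)$ as $A\to\infty$. Now (5.5), with $\varepsilon\downarrow0$, gives the upper bound in (1.1).

For the lower bound, split each summand according to whether its norm exceeds $x$, and center both parts. For $x\ge1$,
$$N\mathbb E[\|X\|^2;\|X\|\le x]\le\Delta_Nx^2,\qquad N\mathbb E[\|X\|;\|X\|>x]\le\Delta_Nx.$$
So $S_{N-2k}/x\to0$ in probability. Apply (C2) with $m=2k$ to the level $x(t+\zeta\mathbf 1)$, and let $\zeta\downarrow0$ and $\varepsilon\downarrow0$.

*Part (b), necessity.* Now $X$ has concave tails, so $\mathbb E\xi^2<\infty$. Convexity and $\psi(2y)\le4\psi(y)$ give $\psi(y+y')\le2\psi(y)+2\psi(y')$. Together with (4.4) and $\Psi(\lambda)\ge p\,\psi(|\lambda|)$, this yields
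$$\Psi(\lambda_je_j)\le2\Psi(\lambda)+2\psi(|\lambda|)\,\mathbb E\max\{1,\xi^2\}\le C_2\Psi(\lambda)\qquad(\lambda\ge0).$$

Suppose that (2.7) fails. By (4.1), there are $j$, $d>0$ and a subsequence along which $N\Psi(x^{\alpha-1}e_j)\ge dx^\alpha$. By convexity,
$$N\Psi(\lambda)\ge(d/C_2)\,x\lambda_j\qquad\text{whenever }\lambda\ge0,\ \lambda_j\ge x^{\alpha-1}.$$
For $0<\zeta\le d/C_2$, it follows that $\mathcal C_N(\zeta xe_j)\le\zeta x^\alpha$. Take $t=\zeta e_j+\zeta^{1/\alpha}\mathbf 1$. Along the subsequence, and for sufficiently small $\zeta$,
$$x^{-\alpha}\mathcal R_N(xt)\le(1+C_0)\zeta<c_0\zeta^\alpha\le\mathcal I(t).$$
The lower bound of Theorem A then shows that (1.1) fails for this $t$. ∎

### 5.4 Proof of Proposition 3.1

Put $H(y)=-\log\mathbb P(X\ge y)$. Since $X$ is centered, $\mathbb P(X^{(j)}>0)<1$. The hypotheses therefore give $c_1,C_1>0$ such that
$$H(y)\ge c_1\max\{1,\|y_+\|^\alpha\}\quad\text{if }y_+\ne0,\qquad H(x\mathbf 1)\le C_1(1+x^\alpha)\quad\text{if }x\ge0.$$

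In the definition of $G$, terms $y^r\le0$ can be discarded. A configuration of bounded cost then has boundedly many terms. They are bounded above and, as their sum is at least $v$, also bounded below. Since $H$ is lower semicontinuous, the infimum is attained and $G$ is lower semicontinuous. Moreover, $G$ is increasing and subadditive, $G(0)=0$, and
$$c_1\|v_+\|^\alpha\le G(v)\le C_1(1+\|v_+\|^\alpha).$$
So $G$ is a jump cost.

For (C1), choose $L$ with $cL^\alpha\ge1$. Cover $[-Ls^{1/\alpha},Ls^{1/\alpha}]^k$ by cubes of side $\delta s^{1/\alpha}$, whose number does not depend on $s$. If a cube with lower corner $y$ meets $\{G\ge s\}$, subadditivity gives
$$H(y)\ge G(y)\ge s-C_1(1+\delta^\alpha s).$$
Thus $\mathbb P(G(X)\ge s)\le e^{-s}+C_\delta e^{-(1-C_1\delta^\alpha)s}$ for large $s$. Since $\delta$ is arbitrary, (C1) follows.

For (C2), take an optimal configuration for $v$ and put $s=G(v)$. At most $1/\delta$ of its terms have $H(y^r)>\delta s$. The sum of the other terms is at most
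$$\sum_{r:\,H(y^r)\le\delta s}(H(y^r)/c_1)^{1/\alpha}\,\mathbf 1\le\delta^{1/\alpha-1}(s/c_1)^{1/\alpha}\,\mathbf 1.$$
Replace them by this single vector, whose cost is at most $C_1(1+\delta^{1-\alpha}s/c_1)$. Add zero vectors, each of bounded cost, until there are $m=\lfloor1/\delta\rfloor+1$ terms. For small $\delta$, independence gives (C2), and Theorem C applies. ∎

## References

[1] M. Bakhshizadeh, A. Maleki and V. H. de la Peña. Sharp concentration results for heavy-tailed distributions. arXiv:2003.13819.

[2] M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Sample path large deviations for Lévy processes and random walks with Weibull increments. *Ann. Appl. Probab.* 30 (2020), 2695–2739.

[3] A. A. Borovkov and A. A. Mogul'skii. Integro-local and integral theorems for sums of random variables with semiexponential distributions. *Sibirsk. Mat. Zh.* 47 (2006), 1218–1257.

[4] F. Brosset, T. Klein, A. Lagnoux and P. Petit. Large deviations at the transition for sums of Weibull-like random variables. *Séminaire de Probabilités LI*, Springer (2022), 239–257.

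[5] B. Das and V. Fasen-Hartmann. Aggregating heavy-tailed random vectors: from finite sums to Lévy processes. arXiv:2301.10423.

[6] C. de Valk. Approximation and estimation of very small probabilities of multivariate extreme events. arXiv:1503.00489.

[7] D. Denisov, A. B. Dieker and V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. *Ann. Probab.* 36 (2008), 1946–1991.

[8] P. Eichelsbacher and M. Löwe. Moderate deviations for i.i.d. random variables. *ESAIM Probab. Stat.* 7 (2003), 209–218.

[9] U. Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. *SIAM J. Comput.* 35 (2006), 964–984.

[10] N. Gantert, J. Prochno and P. Tuchel. Large deviations for sums of multivariate stretched-exponential random variables: the few-big-jumps principle. arXiv:2602.01168.

[11] M. Hägele and J. Lehtomaa. Large deviations for a class of multivariate heavy-tailed risk processes used in insurance and finance. *J. Risk Financ. Manag.* 14 (2021), 202.

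[12] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2018.

[13] J. Lehtomaa. Large deviations of means of heavy-tailed random variables with finite moments of all orders. *J. Appl. Probab.* 54 (2017), 66–81.

[14] A. V. Nagaev. Integral limit theorems for large deviations when Cramér's condition is not fulfilled, I, II. *Theory Probab. Appl.* 14 (1969), 51–64 and 193–208.

[15] J. L. Wadsworth and J. A. Tawn. A new representation for multivariate tail probabilities. arXiv:1312.5442.
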